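\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bF{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\osc{\operatorname{osc}}
\def\diam{\operatorname{diam}}
\def\IS{[\![0,S[\![}

\title{Solvable stopping times for singular BSDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stopping time $S$ is solvable for a BSDE with superlinear driver if the equation has a solution with terminal value $+\infty$ at $S$. We characterize these times. For drivers that behave like $-y^q$ and are Lipschitz in $z$, in a general filtration, a finite time $S$ is solvable if and only if $\int_0^S N_t^{q-1}dt=1$ for some positive local martingale $N$. In particular the driver matters only through $q$. Each $S$ has a critical exponent, which we compute from the gaps of its announcing sequences. It follows that exit times from arbitrary open sets are solvable, for $q$ above an explicit threshold, for every process that satisfies Kolmogorov's continuity criterion. For general superlinear absorption we prove necessary and sufficient integral tests for exit times of continuous Gaussian Volterra processes and for passage times of spectrally negative L\'evy processes. For Brownian motion both tests are the Keller--Osserman condition. For fractional Brownian motion and absorption $y\log^\beta(1+y)$ the condition is $\beta>1+1/(2H)$.
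\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 60H10, 60G40, 60G15, 60G51, 93E20.

\smallskip
\noindent\textbf{Keywords.} Backward stochastic differential equation, singular terminal condition, solvable stopping time, Keller--Osserman condition, Gaussian process.

\section{Introduction and definitions}

The solution of a backward stochastic differential equation (BSDE) is specified by its value at the end of the time interval \cite{PP}. If the driver decreases faster than linearly in $y$, this value may be $+\infty$. Such singular terminal conditions were introduced in \cite{Pop06,Pop07}. They are a probabilistic form of the boundary blow-up problem for $\Delta u=g(u)$ \cite{Kel,Oss}, and they give the value of control problems in which a position has to be closed before a deadline \cite{AJK,KP2}.

This paper is about the equation
\begin{equation}\label{bsde}
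dY_t=-f(t,Y_t,Z_t)\,dt+Z_t\,dW_t+dM_t\quad\text{on }\IS,\qquad \lim_{t\uparrow S}Y_t=+\infty,
\end{equation}
where $W$ is a Brownian motion, $M$ is a local martingale orthogonal to $W$, and $S$ is a stopping time. When $S$ is deterministic, comparison with an ordinary differential equation gives a solution. When $S$ is random there may be none. Samuel, Popier and Sezer \cite{SPS} call $S$ \emph{solvable} if a solution exists. They show that this property is the basis for treating other singular terminal values at $S$, and they assume it in their continuity theorems. They end by asking which stopping times are solvable.

To our knowledge, the answer has been known only in special cases. For absorption of power type, deterministic times are solvable, and so are exit times of Markov diffusions from bounded $C^2$ domains, under an exponential moment condition \cite{Pop07,KP2}. Example 1 of \cite{KP2} shows that a time which is too likely to be small is not solvable. Lise and Touzi \cite{LT} treat hitting times of non-degenerate It\^o processes, for a different class of equations in which the blow-up is caused by the $z$ variable.

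Our results are the following. Section \ref{s:min} reduces solvability to an a priori bound. Section \ref{s:power} answers the question of \cite{SPS} for drivers comparable to $-y^q$. By Theorem \ref{t:char}, a finite stopping time is solvable if and only if
\[
\int_0^S N_t^{q-1}\,dt=1\quad\text{for some positive local martingale $N$ on }\IS .
\]
So nothing in the driver matters except $q$, not even its dependence on $z$. We also find all possible laws of solvable times.

Section \ref{s:index} gives a criterion that involves only stopping times. Let $m(S)$ be the supremum of the $m>0$ for which $S$ is the limit of stopping times $0=\tau_0<\tau_1<\cdots$ such that $\bE[(\tau_{n+1}-\tau_n)^{-m}]$ grows at most geometrically in $n$. Theorem \ref{t:index} states that the critical exponent of $S$ is
\[
q_c(S)=1+\frac1{m(S)}:
\]
$S$ is solvable for $q>q_c(S)$ and is not for $q<q_c(S)$. This covers the exit time from any open set of any process that satisfies Kolmogorov's continuity criterion. No Markov or semimartingale property is needed.

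Sections \ref{s:gauss} and \ref{s:levy} allow a general absorption $g$ in place of $y^q$. Let $\Theta(y)=\int_y^\infty du/g(u)$. Let $\Xi$ be a continuous Gaussian Volterra process, and let $v(t,h)$ be the variance of the error made in predicting $\Xi_t$ at time $t-h$. By Theorem \ref{t:gauss}, the exit times of $\Xi$ are solvable for all drivers comparable to $-g$ if and only if
\begin{equation}\label{introKO}
\int^\infty\frac{\sqrt{v(t,\gamma\Theta(y))}}{y\sqrt{\log y}}\,dy
\end{equation}
converges, locally uniformly in $t$, for every $\gamma>0$. For Brownian motion this is the condition of Keller and Osserman. For fractional Brownian motion it is a different condition for each Hurst index. Theorem \ref{t:levy} gives the corresponding test for L\'evy processes without positive jumps.

Some of our tools come from earlier work. The control problem in Theorem \ref{t:char}, its verification argument and the martingale attached to its optimizer are those of \cite{AJK,KP2}, where the horizon is deterministic or a diffusion exit time. The change of measure in Section \ref{s:gauss} is in the spirit of \cite{Fol,BD}. For $g(y)=y^q$, \eqref{introKO} is Fernique's integral \cite{Fer} with the prediction error in place of the increment. The index $m(S)$ plays a role similar to that of the branching number of a tree \cite{Lyo}. For Brownian motion, the probabilistic meaning of the Keller--Osserman condition is known through superprocesses \cite{Sheu,HK}.

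Our necessary and sufficient conditions concern drivers that do not depend on the jumps of the solution. For the jump-dependent drivers of \cite{SPS} we prove sufficiency only (Proposition \ref{p:jumps}). The next two subsections give the assumptions and definitions.

\subsection{Conditions on the driver}

The filtration $\bF=(\cF_t)$ is complete and right continuous, $\cF_0$ is trivial, and $W$ is a $d$-dimensional $\bF$-Brownian motion. The driver $f$ is progressively measurable and always satisfies the following conditions.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $f$ is continuous in $y$, and $(f(t,y,z)-f(t,y',z))(y-y')\le\chi(y-y')^2$ for some $\chi\ge0$.
\item $f(t,0,0)\ge0$, and for each $j$ the process $\sup_{|y|\le j}|f(t,y,0)|$ is bounded.
\item $|f(t,y,z)-f(t,y,z')|\le L|z-z'|$.
\end{enumerate}
We use the following facts from \cite{KP1,KP3}; see also \cite[Section 1.1]{SPS}. If the terminal time is bounded and the terminal value is bounded and non-negative, the BSDE has a unique solution with $Y$ bounded. Its martingale part is square integrable, $Y\ge0$, and $Y$ is a non-decreasing function of the terminal value.

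An \emph{absorption} is a function $g(y)=y\,r(y)$ on $\bR_+$, where $r$ is continuous, non-decreasing and positive on $(0,\infty)$, and
\[
\Theta(y)=\int_y^\infty\frac{du}{g(u)}<\infty,\qquad y>0 .
\]
Thus $r(y)\to\infty$. We set $g=0$ on $\bR_-$. The driver is \emph{of type $g$} if there are positive constants $c,c',C$ such that, for $y\ge0$,
\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item $-f(t,y,0)\ge c\,g(y)-c'$,
\item $-f(t,y,0)\le C(1+g(y))$.
\end{enumerate}
For $q>1$, $p$ denotes the conjugate exponent, so that $p-1=1/(q-1)$.

\subsection{Solvable stopping times}

Terminal times take values in $(0,\infty]$. A sequence of stopping times $S_n<S$ that increases to $S$ \emph{announces} $S$, and $S$ is then predictable. A process is a local martingale, a special semimartingale or a solution \emph{on $\IS$} if this holds after stopping at each term of some announcing sequence.

\begin{definition}\label{d:solv}
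$S$ is solvable for $f$ if it is predictable and the equation in \eqref{bsde} has a solution $Y\ge0$ on $\IS$ with $\lim_{t\uparrow S}Y_t=+\infty$ on $\{S<\infty\}$.
\end{definition}

Let $(Y^k,Z^k,M^k)$ be the solution on $[\![0,S\wedge k]\!]$ with terminal value $k\mathbf 1_{\{S\le k\}}$, with $Y^k$ kept constant afterwards. By comparison, $Y^k$ increases with $k$. We write $Y^\infty$ for its limit, which is infinite from time $S$ on.

\begin{remark}
Lemma \ref{l:min} shows that $S$ is solvable exactly when $Y^\infty$ is a solution. For bounded $S$ this is the definition of \cite{SPS}, apart from two technical requirements made there: left continuity of $\bF$ at $S$, and a moment of some order $\ell>1$ for the stopped solution. Both are automatic in the Brownian filtration. The first is never needed here, and Proposition \ref{p:jumps} gives the second above the critical exponent. For unbounded $S$, the truncation in time replaces the exponential moment assumed in \cite{KP2,SPS}.
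\end{remark}

\section{Solvability and the minimal solution}\label{s:min}

Let $S$ be predictable. A \emph{test process} is a special semimartingale $V\ge0$ on $\IS$ such that $\sup_{t<S}V_t=\infty$ on $\{S<\infty\}$. We write
\[
dV=dA^V+Z^V dW+dM^V,
\]
with $A^V$ predictable of finite variation and $M^V$ orthogonal to $W$. A test process is a \emph{barrier} for $f$ if $dA^V_t\le-f(t,V_t,Z^V_t)\,dt$.

If $\theta$ is bounded, predictable and zero after a deterministic time, $\bP^\theta$ denotes the Girsanov measure under which $W^\theta=W-\int\theta\,dt$ is a Brownian motion. Local martingales orthogonal to $W$ remain local martingales under $\bP^\theta$.

\begin{lemma}\label{l:barrier}
If $V$ is a barrier, then $Y^\infty\le V$ on $\IS$.
\end{lemma}

\begin{proof}
Fix $k$ and let $\sigma=k\wedge\inf\{t<S:V_t\ge n\}$, with $n\ge\|Y^k\|_\infty$. Then $\sigma<S$. Put $\Delta=Y^k-V$. We have $\Delta_\sigma\le0$, because either $V_\sigma\ge n$, or $\sigma=k<S$ and $Y^k_\sigma=0$. On $\{\Delta>0\}$ the drift of $\Delta$ is at least $-\chi\Delta-L|Z^\Delta|$, where $Z^\Delta=Z^k-Z^V$. Take $\theta=LZ^\Delta/|Z^\Delta|$ up to $\sigma$, with $0/0=0$. By the Tanaka--Meyer formula, $e^{\chi t}\Delta_t^+$ stopped at $\sigma$ is a local $\bP^\theta$-submartingale. It is bounded and ends at $0$, so it vanishes. Let $n\to\infty$, then $k\to\infty$.
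\end{proof}

\begin{lemma}\label{l:min}
The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $S$ is solvable.
\item $S$ is predictable and there is a barrier.
\item Almost surely, $\sup_{s\le t}Y^\infty_s<\infty$ for every $t<S$.
\end{enumerate}
In that case $Y^\infty$ is the minimal non-negative solution, the times $\sigma_n=n\wedge\inf\{t:Y^\infty_t>n\}$ announce $S$, and $Y^\infty_{\sigma_n}\in L^1$.
\end{lemma}

\begin{proof}
A solution is a barrier, so (i) implies (ii). Lemma \ref{l:barrier} shows that (ii) implies (iii), and it gives minimality.

Assume (iii), so that $\sigma_n\uparrow S$. Fix $n$ and let $k\ge n$. Before $\sigma_n$ we have $0\le Y^k\le n$, hence $|f(t,Y^k,Z^k)|\le K_n+L|Z^k|$. It\^o's formula for the convex function $e^{-y}$ gives
\[
\bE\int_0^{\sigma_n}e^{-Y^k_t}\Big(\tfrac12|Z^k_t|^2-L|Z^k_t|-K_n\Big)dt\le1 .
\]
So $\bE\int_0^{\sigma_n}|Z^k|^2dt$ is bounded in $k$, and therefore so is $\bE Y^k_{\sigma_n}=Y^k_0-\bE\int_0^{\sigma_n}f\,dt$. Hence $Y^\infty_{\sigma_n}\in L^1$. In particular $\sigma_n<S$, and $S$ is predictable.

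Let $\phi$ be convex, Lipschitz, of class $C^2$, and equal to $x^2$ on $[-n,n]$. For $j>k$ put $\Delta=Y^j-Y^k$. It\^o's formula for $\phi(\Delta)$, with (A1) and (A3), gives
\[
\tfrac12\,\bE\int_0^{\sigma_n}|Z^j-Z^k|^2dt\le\bE\phi(\Delta_{\sigma_n})+2(\chi+L^2)\,\bE\int_0^{\sigma_n}\Delta^2dt .
\]
The right side tends to $0$ by dominated convergence. Thus, on $[\![0,\sigma_n]\!]$, $Z^k$ converges in $L^2(dt\otimes d\bP)$ and $f(t,Y^k,Z^k)$ converges in $L^1(dt\otimes d\bP)$. It follows that $M^k_{\sigma_n}$ converges in $L^1$. By the weak type inequalities of Doob and Burkholder, $M^k$ converges uniformly in probability to a martingale $M$, and $[M^k-M]_{\sigma_n}\to0$ in probability. So $M$ is orthogonal to $W$, and $Y^\infty$ solves the equation up to $\sigma_n$.

Finally, the jump of a martingale at the predictable time $S$ has zero mean given $\cF_{S-}$. On the event $\{S\le k\}\in\cF_{S-}$ we have $Y^k_S=k$, hence $Y^k_{S-}=k$. Therefore $Y^\infty_t\to\infty$ as $t\uparrow S$ on $\{S<\infty\}$.
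\end{proof}

\begin{remark}\label{r:trunc}
If $S\wedge T$ is solvable for every $T>0$, then $S$ is solvable. Indeed, for $k\ge T$ the process $Y^k$ is a bounded solution on $[\![0,S\wedge T]\!]$, so it lies below the minimal solution for $S\wedge T$. This gives {\rm(iii)}.
\end{remark}

\section{Drivers with power growth}\label{s:power}

In this section and the next, $g(y)=y^q$ with $q>1$. The model driver is $f_q(y)=-(p-1)(y^+)^q$. The next lemma removes the dependence on $z$ by a concave change of variable that grows linearly.

\begin{lemma}\label{l:univ}
Suppose that a test process satisfies $dA^V\le K(1+V^q+|Z^V|)\,dt$. Then $S$ is solvable for every driver that satisfies {\rm(B1)}, and $Y^\infty\le K'(1+V)$ for a constant $K'$.
\end{lemma}

\begin{proof}
Let $a=\min(q-1,\frac12)$ and $\phi(v)=(1+v)+(1+v)^{1-a}$. Then $1\le\phi'\le2$ and $\phi''(v)=-a(1-a)(1+v)^{-1-a}$. The $W$-integrand of $\phi(V)$ is $\phi'(V)Z^V$. By It\^o's formula and concavity,
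\begin{align*}
dA^{\phi(V)}+L|\phi'(V)Z^V|\,dt&\le\Big[2K(1+V^q)+2(K+L)|Z^V|-\frac{a(1-a)|Z^V|^2}{2(1+V)^{1+a}}\Big]dt\\
&\le K_1(1+V)^q\,dt .
\end{align*}
In the last step we maximized over $|Z^V|$ and used $1+a\le q$. On the other hand, (B1) and (A3) give
\[
-f\big(t,\lambda\phi(V),\lambda\phi'(V)Z^V\big)\ge c\lambda^q(1+V)^q-c'-\lambda L|\phi'(V)Z^V| .
\]
So $\lambda\phi(V)$ is a barrier as soon as $c\lambda^q-c'\ge\lambda K_1$. Apply Lemmas \ref{l:barrier} and \ref{l:min}.
\end{proof}

By (B2) and (A3), a solution for a driver of type $y^q$ satisfies the hypothesis of Lemma \ref{l:univ}. Hence all drivers of type $y^q$ have the same solvable times, and the corresponding processes $1+Y^\infty$ are comparable. We call these times \emph{$q$-solvable}. The lemma also shows that a $q$-solvable time is $q'$-solvable for $q'>q$.

\begin{theorem}\label{t:char}
For an almost surely finite stopping time $S$, the following are equivalent.
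\begin{enumerate}[label=\rm(\alph*)]
\item $S$ is $q$-solvable.
\item There is a positive local martingale $N$ on $\IS$ with $\int_0^SN_t^{q-1}dt=1$.
\item There is an adapted absolutely continuous process $X$ with $X_0=1$, $X>0$ on $\IS$, $X_S=0$, and $\bE\int_0^S|\dot X_t|^pdt<\infty$.
\end{enumerate}
In that case the minimal solution for $f_q$ satisfies $Y_0^\infty=\min N_0=\min\bE\int_0^S|\dot X|^pdt$, the minima being taken over {\rm(b)} and {\rm(c)}.
\end{theorem}

\begin{proof}
We may take $f=f_q$.

(a)$\Rightarrow$(b). Let $Y=Y^\infty$ and define
\begin{equation}\label{XN}
X_t=\exp\Big(-\int_0^tY_s^{q-1}ds\Big),\qquad N_t=Y_tX_t^{p-1}.
\end{equation}
The drift of $Y$ is $(p-1)Y^q$, so $N$ is a non-negative local martingale on $\IS$. It cannot vanish, because it would then stay at $0$, whereas $Y\to\infty$. It has a finite limit at $S$, so $X_t\to0$ as $t\uparrow S$. Since $N^{q-1}=Y^{q-1}X=-\dot X$, we get (b), with $N_0=Y_0$.

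(b)$\Rightarrow$(c). Let $X_t=1-\int_0^tN_s^{q-1}ds$. For $0<x\le1$ let $T_x<S$ be the time at which $X=x$. We have $|\dot X|^p=N^q=-N\dot X$. By optional stopping,
\begin{equation}\label{cost}
\bE\int_0^S|\dot X_t|^pdt=\int_0^1\bE N_{T_x}\,dx\le N_0 .
\end{equation}

(c)$\Rightarrow$(a). Replacing $X$ by $X\wedge1$, we may assume $X\le1$. Young's inequality gives
\begin{equation}\label{young}
(p-1)y^qX^p+p\,yX^{p-1}\dot X+|\dot X|^p\ge0,\qquad y\ge0 .
\end{equation}
Hence $Y^kX^p+\int_0^\cdot|\dot X|^pdt$ is a submartingale on $[\![0,S\wedge k]\!]$. The product $Y^kX^p$ vanishes at $S\wedge k$. Letting $k\to\infty$, we obtain
\[
Y^\infty_tX_t^p\le\bE\Big[\int_0^S|\dot X_s|^pds\,\Big|\,\cF_t\Big],\qquad t<S .
\]
This gives condition (iii) of Lemma \ref{l:min}. At $t=0$, together with \eqref{cost} and $N_0=Y_0$ in \eqref{XN}, it gives the formula for $Y_0^\infty$.
\end{proof}

The conditional form of \eqref{cost} for the pair \eqref{XN} is $\bE[\int_\tau^S|\dot X|^pdt\,|\,\cF_\tau]\le Y^\infty_\tau X_\tau^p$. H\"older's inequality gives $X_\tau^p(S-\tau)^{1-p}\le\int_\tau^S|\dot X|^pdt$. So, for $f_q$ and a finite $q$-solvable $S$,
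\begin{equation}\label{lower}
Y^\infty_\tau\ge\bE\big[(S-\tau)^{1-p}\,\big|\,\cF_\tau\big]\quad\text{on }\{\tau<S\}
\end{equation}
for every stopping time $\tau$.

\subsection{The law of a solvable time}

\begin{corollary}\label{c:law}
A probability measure $\mu$ on $(0,\infty)$ is the law of a $q$-solvable stopping time if and only if $\int t^{1-p}\mu(dt)<\infty$.
\end{corollary}

\begin{proof}
Necessity is \eqref{lower} with $\tau=0$. For the converse, let $j\in\mathbb Z$ be such that $\mu((2^j,\infty))>0$. From the increment of $W$ over $[2^{j-2},2^{j-1}]$, construct a variable $T_j$ with law $\mu(\,\cdot\mid(2^j,\infty))$. The $T_j$ are independent. Let $J$ be the smallest $j$ with $T_j\le2^{j+1}$. It is bounded below almost surely, by the Borel--Cantelli lemma. A telescoping product gives $\bP(J\ge j)=\mu((2^j,\infty))$. So $J$ is finite and $S=T_J$ has law $\mu$.

The time $\tau=2^{J-1}$ is a stopping time, $S$ is $\cF_\tau$-measurable, and $S-\tau\ge S/2$. Let $X=1$ up to $\tau$, and let $X$ decrease linearly to $0$ on $[\tau,S]$. Its cost is $\bE[(S-\tau)^{1-p}]<\infty$, so Theorem \ref{t:char} applies.
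\end{proof}

It is stated in \cite{SPS} that a time with a positive density near $0$ is not solvable. For a density bounded away from $0$ and $\infty$ near the origin, Corollary \ref{c:law} confirms this when $q\le2$ and refutes it when $q>2$. For instance, if $q>2$, some exponentially distributed stopping times are solvable.

\subsection{An example with jumps}

Let $\Xi$ be a symmetric $\alpha$-stable $\bF$-L\'evy process with $1<\alpha<2$ and $\Xi_0=1$. Its hitting time $S$ of $0$ is finite. We claim that \emph{$S$ is $q$-solvable if and only if $q>1+\alpha$.} The same exponent appears for isolated singularities of fractional equations \cite{CV}. Put $\beta=\alpha(p-1)$, so that the condition reads $\beta<1$.

The entrance times into $[-1/n,1/n]$ announce $S$, because $\Xi$ is quasi-left continuous and does not jump onto $0$. If $\beta<1$, the function $|x|^{-\beta}$ is locally integrable. By scaling, the generator maps it to a multiple of $|x|^{-\beta-\alpha}=|x|^{-\beta q}$. Lemma \ref{l:univ} then applies to $V=|\Xi|^{-\beta}$.

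Conversely, let $S$ be solvable for $f_q$. By \eqref{lower} and scaling, $Y^\infty\ge K|\Xi|^{-\beta}$ on $\IS$ for some $K>0$. Take $n>Y^\infty_0$, so that $\sigma_n>0$, and take $\eps$ with $K\eps^{-\beta}>n$. In $[\![0,\sigma_n]\!]$, a jump of $\Xi$ into $(-\eps,\eps)$ can occur only at $\sigma_n$. The compensation formula gives, with $K'>0$,
\[
\infty>\bE Y^\infty_{\sigma_n}\ge K'\,\bE\int_0^{\sigma_n}\!\!\int_{-\eps}^{\eps}|x|^{-\beta}\,|x-\Xi_t|^{-1-\alpha}\,dx\,dt .
\]
Hence $\beta<1$.

\section{The critical exponent}\label{s:index}

Let $S$ be finite. Recall that $m(S)$ is the supremum of the $m>0$ for which there are stopping times $0=\tau_0<\tau_1<\cdots$ converging to $S$, and a constant $K$, such that
\begin{equation}\label{gaps}
\bE\big[\delta_n^{-m}\big]\le K^{n+1}\quad\text{for all }n\ge0,\qquad\text{where }\delta_n=\tau_{n+1}-\tau_n .
\end{equation}
We set $m(S)=0$ if there is no such $m$.

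\begin{theorem}\label{t:index}
$S$ is $q$-solvable if $q>1+1/m(S)$, and it is not $q$-solvable if $q<1+1/m(S)$. In the first case the process $X$ of Theorem \ref{t:char} can be chosen non-increasing and such that $\int_0^S|\dot X|^pdt\in L^\ell$ for some $\ell>1$.
\end{theorem}

\begin{proof}
Suppose that $S$ is $q$-solvable. Take $X$ as in Theorem \ref{t:char}(c), and let $\tau_n$ be the first time that $X=2^{-n}$. These times increase strictly to $S$. H\"older's inequality gives $\delta_n^{1-p}\le2^{(n+1)p}\int_0^S|\dot X|^pdt$. Thus $m(S)\ge p-1$, that is, $q\ge1+1/m(S)$.

Conversely, suppose that \eqref{gaps} holds with $m>p-1$. Choose $\ell>1$ with $\ell(p-1)<m$. Then choose $\lambda\in(0,1)$ with $K\lambda^{m-\ell(p-1)}<1$. For each $j$ define a process $X^j$ as follows. It equals $1$ up to $\tau_j$. On $[\tau_n,\tau_{n+1})$, for $n\ge j$, it decreases at speed $\lambda^{-n}$, and it stops when it reaches $0$.

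Let $n^*$ be the first $n\ge j$ with $\delta_n\ge\lambda^n$. For $n>j$, Markov's inequality gives
\[
\bP(n^*\ge n)\le\bP(\delta_{n-1}<\lambda^{n-1})\le K^n\lambda^{(n-1)m}.
\]
So $n^*$ is finite, and $X^j$ has reached $0$ by time $\tau_{n^*+1}<S$. Its speed never exceeds $\lambda^{-n^*}$ and its total variation is $1$. Therefore $J_j=\int_0^S|\dot X^j|^pdt\le\lambda^{-n^*(p-1)}$, and
\[
\bE J_j^\ell\le\lambda^{-j\ell(p-1)}+\sum_{n>j}\lambda^{-n\ell(p-1)}K^n\lambda^{(n-1)m}<\infty .
\]
Choose weights $w_j>0$ with $\sum w_j=1$ and $\sum w_j\|J_j\|_{L^\ell}<\infty$, and put $X=\sum w_jX^j$. Then $X_0=1$, $X_S=0$, and $X\ge w_j$ up to $\tau_j$. By convexity, $\int_0^S|\dot X|^pdt\le\sum w_jJ_j\in L^\ell$. Theorem \ref{t:char} completes the proof.
\end{proof}

At $q=1+1/m(S)$ both behaviours occur. The time constructed in Corollary \ref{c:law} is $q$-solvable exactly when $\int t^{1-p}\mu(dt)<\infty$, and this integral may or may not converge at its critical exponent.

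\subsection{Exit times}

\begin{corollary}\label{c:kolm}
Let $\Xi$ be a continuous adapted process in a separable metric space $(E,\varrho)$. Suppose that there are $b>0$ and $a\ge1+b$ such that, for every $T$,
\[
\bE\,\varrho(\Xi_s,\Xi_t)^a\le K_T|t-s|^{1+b},\qquad s,t\le T .
\]
Then the exit time $S$ of $\Xi$ from any open set $D\ni\Xi_0$ is $q$-solvable for every $q>1+1/b$.
\end{corollary}

\begin{proof}
By Remark \ref{r:trunc} it is enough to treat $S\wedge T$. This is the first zero of the process $R_t=\min(\varrho(\Xi_t,D^c),T-t)$, which satisfies the same moment bound on $[0,T]$. Write
\[
\osc(R,h)=\sup\{|R_t-R_s|:s,t\le T,\ |t-s|\le h\}.
\]
Kolmogorov's theorem, applied on $O(1/h)$ intervals of length $2h$, gives $\bE\osc(R,h)^a\le Kh^b$ for $h\le1$. Let $\tau_n$ be the first time that $R=2^{-n}R_0$. Then
\[
\bP(\delta_n\le h)\le\bP\big(\osc(R,h)\ge2^{-n-1}R_0\big)\le K'2^{an}h^b .
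\]
So \eqref{gaps} holds for every $m<b$, and Theorem \ref{t:index} applies.
\end{proof}

For example, let $\Xi$ be an It\^o process whose coefficients have moments of all orders, locally uniformly in time, or let $\Xi$ be a fractional Brownian motion. Then every exit time of $\Xi$ from an open set is $q$-solvable for every $q>1$. The boundary of $D$ is arbitrary, and $S$ may be infinite with positive probability.

\subsection{Drivers that depend on the jumps}

In \cite{SPS} the equation has an additional term $\int\psi_t(e)\,\widetilde\pi(de,dt)$, where $\widetilde\pi$ is a compensated Poisson measure with intensity $\nu(de)\,dt$, and the driver depends on $\psi$. In this subsection only, assume Conditions (A1)--(A4), (B1) and (B2) of \cite{SPS}, with $f(t,0,0,0)\ge0$ and with the function $\vartheta$ appearing there in $L^2(\nu)\cap L^\infty(\nu)$. We use two consequences. First, for $y\ge0$,
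\begin{equation}\label{jumpbound}
f(t,y,z,\psi)\le c'-cy^q+L|z|+\int\psi(e)\kappa_t(e)\,\nu(de),
\end{equation}
where $\kappa$ depends on $(y,z,\psi)$ and satisfies $\kappa\ge-1$ and $|\kappa|\le\vartheta$. Second, on a bounded interval the comparison principle holds, and for $\ell>1$ the solution exists and depends continuously in $L^\ell$ on a terminal value in $L^\ell$ \cite{KP1,KP3}.

\begin{proposition}\label{p:jumps}
If $S\le T$ and $q>1+1/m(S)$, then $Y^\infty$ solves the equation on $\IS$ and tends to $+\infty$ at $S$. Stopped along a suitable announcing sequence, the solution has moments of some order $\ell>1$.
\end{proposition}

\begin{proof}
Take $X$ and $\ell$ from Theorem \ref{t:index}, and put $J=\int_0^S|\dot X|^pdt$. Fix $k\ge T$. Let $\theta=LZ^k/|Z^k|$, and let $\kappa$ be given by \eqref{jumpbound} along the $k$-th solution. Let $\Gamma_{t,\cdot}\ge0$ be the stochastic exponential of $\int\theta\,dW+\iint\kappa\,d\widetilde\pi$ started at time $t$. Its conditional moments of each order are bounded independently of $k$ and $t$.

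By \eqref{jumpbound} and Young's inequality as in \eqref{young}, there is a constant $K$ such that
\[
s\longmapsto\Gamma_{t,s}\Big(Y^k_sX_s^p+K\int_t^s(1+|\dot X_u|^p)\,du\Big)
\]
is a submartingale up to $S$. For $1<\ell'<\ell$, H\"older's inequality gives
\[
Y^k_tX_t^p\le K'\big(1+\bE[J^{\ell'}|\cF_t]^{1/\ell'}\big).
\]
By Doob's inequality, $\sup_{t<S}Y^\infty_tX_t^p\in L^\ell$. Let $S_n$ be the first time that $X=1/n$. Then $Y^k_{S_n}\to Y^\infty_{S_n}$ in $L^\ell$, so the solutions converge in $L^\ell$ on $[\![0,S_n]\!]$. The limit at $S$ is obtained as in Lemma \ref{l:min}.
\end{proof}

\section{Exit times of Gaussian processes}\label{s:gauss}

We return to \eqref{bsde}, now with an arbitrary absorption $g$. Let
\[
\Xi_t=\int_0^t\cK(t,s)\,dW_s\in\bR^{d'},
\]
where $\cK$ is a deterministic matrix kernel with $\cK(t,\cdot)\in L^2(0,t)$. We assume only that $\Xi$ has continuous paths. The variance of the prediction error is
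\[
v(t,h)=\bE\big|\Xi_t-\bE[\Xi_t|\cF_{(t-h)^+}]\big|^2=\int_{(t-h)^+}^t|\cK(t,s)|^2ds .
\]
For $\gamma,T>0$ define
\[
I_\gamma(T)=\lim_{y\to\infty}\ \sup_{t\le T}\int_y^\infty\frac{\sqrt{v(t,\gamma\Theta(u))}}{u\sqrt{\log u}}\,du\ \in[0,\infty].
\]
An \emph{exit time} of $\Xi$ is the first time that $(t,\Xi_{\cdot\wedge t})$ leaves an open set $O$ containing $(0,0)$. Here $O$ is open for the distance $|t-t'|+\|x-x'\|_\infty$ on pairs formed of a time and a bounded continuous path. This includes the exit time $S_D$ of $\Xi_t$ from an open set $D\subset\bR^{d'}$ containing $0$.

\begin{theorem}\label{t:gauss}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item Assume {\rm(B1)} and let $\gamma=4/c$. If $I_\gamma(T)=0$ for all $T$, then every exit time of $\Xi$ is solvable.
\item Assume {\rm(B2)} and let $\gamma=1/(10C)$. If $D$ is bounded, $S_D$ is solvable and $\bP(S_D>T)>0$, then $I_\gamma(T)\le8d'\diam D$.
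\end{enumerate}
Consequently, all exit times of $\Xi$ are solvable for all drivers of type $g$ if and only if $I_\gamma(T)=0$ for all $\gamma$ and $T$.
\end{theorem}

The last assertion follows from (i) and (ii). For its ``only if'' part, apply (ii) to the drivers $-Cg$, $C>0$, and to small balls centred at $0$. For these $\bP(S_D>T)>0$, because a centred Gaussian measure on $C([0,T];\bR^{d'})$ charges every such ball.

The idea of both proofs is that a solution can be large only if a change of drift of limited energy can push $\Xi$ out of the domain before the solution explodes. We first fix the notation that they share.

Fix $T$ and $\eps>0$. Put
\[
h_j=\gamma\Theta(e^{2^j}),\qquad\Sigma(t,n)=\sum_{j\ge n}2^{j/2}\sqrt{v(t,h_j)} .
\]
Substituting $u=e^\lambda$ and cutting at $\lambda=2^j$ gives
\begin{equation}\label{dyadic}
\tfrac12\Sigma(t,n+1)\le\int_{e^{2^n}}^\infty\frac{\sqrt{v(t,\gamma\Theta(u))}}{u\sqrt{\log u}}\,du\le\Sigma(t,n).
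\end{equation}
Let $\Pi^n_t=\bP(\osc(\Xi,h_n)>\eps\,|\,\cF_t)$, where the oscillation is taken on $[0,T]$. These martingales decrease with $n$, and $\Pi_0^n\to0$ by continuity of $\Xi$. By Doob's inequality,
\begin{equation}\label{Pi}
\sup_t\Pi^n_t\longrightarrow0\quad\text{almost surely.}
\end{equation}

Given a solution $(Y,Z,M)$ and a stopping time $\tau$, put $U=1+Y$ and $\rho_t=-f(t,Y_t,0)/U_t$. Write $f(t,Y,Z)=f(t,Y,0)+Z\theta$ with $|\theta|\le L$, and set $\theta=0$ outside $]\!]\tau,S\wedge T[\![$. Then $dU=\rho U\,dt+Z\,dW^\theta+dM$ on this interval. Hence
\begin{equation}\label{defN}
N_t=\frac{U_t}{U_\tau}\exp\Big(-\int_\tau^t\rho_s\,ds\Big)
\end{equation}
is a positive local $\bP^\theta$-martingale there.

\begin{lemma}\label{l:shift}
Let $\bQ\sim\bP$ agree with $\bP$ on $\cF_\tau$. Suppose that $\widetilde W=W-\int\zeta\,ds$ is an $(\bF,\bQ)$-Brownian motion, where $\zeta$ is pathwise square integrable and vanishes up to $\tau$. Let $\widetilde\Xi$ be the continuous process built from $\widetilde W$ as $\Xi$ is built from $W$. Then
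\[
\Xi_t=\widetilde\Xi_t+\int_0^t\cK(t,s)\zeta_s\,ds\quad\text{for all }t\le T,\qquad
\bQ\big(\osc(\widetilde\Xi,h_n)>\eps\,\big|\,\cF_\tau\big)=\Pi^n_\tau .
\]
\end{lemma}

\begin{proof}
The first identity holds almost surely for each $t$. A continuous Gaussian process is continuous in $L^2$, so $t\mapsto\cK(t,\cdot)\mathbf 1_{[0,t]}$ is continuous in $L^2(0,T)$. Both sides are therefore continuous in $t$.

For the second identity, note that $\widetilde W=W$ up to $\tau$, and that under $\bQ$ the later increments of $\widetilde W$ form a Brownian motion independent of $\cF_\tau$. So the conditional law of $\widetilde W$ under $\bQ$ is that of $W$ under $\bP$.
\end{proof}

\subsection{Proof of sufficiency}

By Remark \ref{r:trunc} we may intersect $O$ with $\{t<T\}$, so that $S\le T$. Let $R_t$ be the distance from $(t,\Xi_{\cdot\wedge t})$ to the complement of $O$. It is continuous and positive on $\IS$. For $\tau\le S$,
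\begin{equation}\label{Rbound}
R_\tau\le(S-\tau)+\sup_{\tau\le t\le S}|\Xi_t-\Xi_\tau| .
\end{equation}
For $U\ge2$, (B1) gives $\rho\ge\frac c2r(U/2)-c'$. By this and \eqref{dyadic}, for all large $n$,
\begin{equation}\label{nlarge}
\rho\ge\frac{r(U/2)}\gamma\ \text{ whenever }U\ge e^{2^n-1},\qquad
h_n+(3+L\sqrt{h_n})\sup_{t\le T}\Sigma(t,n)<\eps .
\end{equation}
We claim that for such $n$, all $k\ge T$ and all stopping times $\tau\le S$,
\begin{equation}\label{claim}
1+Y^k_\tau<8e^{2^n}\quad\text{on }\{R_\tau\ge2\eps,\ \Pi^n_\tau<\tfrac12\}.
\end{equation}
By the section theorem, the same bound then holds at all times simultaneously. With \eqref{Pi}, it shows that $Y^\infty$ is almost surely bounded on $\{t<S:R_t\ge2\eps\}$. Since $\eps$ is arbitrary, Lemma \ref{l:min} then proves (i).

\smallskip
\emph{Step 1: change of measure.} Apply \eqref{defN} to $Y^k$. Extend $N$ by $1$ before $\tau$ and stop it at $S$. It is a bounded positive $\bP^\theta$-martingale. Define $d\bQ=N_S\,d\bP^\theta$. Put $z=Z^k/U_-$ on $]\!]\tau,S]\!]$ and $z=0$ elsewhere, and let $\Lambda_t=\int_0^t|z_s|^2ds$. By Girsanov's theorem, Lemma \ref{l:shift} applies with $\zeta=\theta+z$.

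By It\^o's formula and concavity of the square root, $N^{1/2}e^{\Lambda/8}$ is a $\bP^\theta$-supermartingale. Hence $G=N^{-1/2}e^{\Lambda/8}$ is a $\bQ$-supermartingale with $G_\tau=1$, and $\bQ(\sup G\ge2\,|\,\cF_\tau)\le\frac12$.

Suppose that \eqref{claim} fails. By the last bound and Lemma \ref{l:shift}, the following then hold together with positive probability:
\[
U_\tau\ge8e^{2^n},\qquad R_\tau\ge2\eps,\qquad\sup G<2,\qquad\osc(\widetilde\Xi,h_n)\le\eps .
\]
We work on this event from now on.

\smallskip
\emph{Step 2: the energy of the drift.} For $\tau\le t\le S$ put
\[
a_t=\log(U_\tau/8)+\int_\tau^t\rho_s\,ds+\tfrac14\Lambda_t .
\]
The inequality $G<2$ says that $U_t>2e^{a_t}$. We have $a_\tau\ge2^n$. By \eqref{nlarge}, $\dot a\ge\rho\ge r(e^a)/\gamma>0$ as long as $a\ge2^n-1$. So these inequalities hold on all of $[\tau,S]$. In particular $\Lambda\le4a$, and
\[
\frac{d}{dt}\Theta(e^{a_t})=-\frac{\dot a_t}{r(e^{a_t})}\le-\frac1\gamma .
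\]
Since $\Theta>0$, it follows that $t-s<\gamma\Theta(e^{a_s})$ for $\tau\le s\le t\le S$. This has two consequences:
\begin{equation}\label{energy}
S-\tau<h_n,\qquad\text{and}\qquad\Lambda_s\le2^{j+3}\ \text{ whenever }t-s>h_{j+1}.
\end{equation}

\emph{Step 3: the displacement.} Fix $t\in[\tau,S]$. Split $(\tau,t)$ into the sets $\{s:h_{j+1}<t-s\le h_j\}$, $j\ge n$. The Cauchy--Schwarz inequality and \eqref{energy} give
\[
\Big|\int_\tau^t\cK(t,s)z_s\,ds\Big|\le\sum_{j\ge n}2^{(j+3)/2}\sqrt{v(t,h_j)}\le3\Sigma(t,n).
\]
In the same way, $|\int_\tau^t\cK(t,s)\theta_s\,ds|\le L\sqrt{h_n}\,\Sigma(t,n)$. By Lemma \ref{l:shift}, \eqref{Rbound} and \eqref{nlarge},
\[
R_\tau\le h_n+\osc(\widetilde\Xi,h_n)+(3+L\sqrt{h_n})\sup_{t\le T}\Sigma(t,n)<2\eps .
\]
This contradiction proves \eqref{claim}. \qed

\subsection{Proof of necessity}

Let $Y$ be a solution for $S=S_D$. By (B2),
\begin{equation}\label{rhoupper}
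\rho\le2C\,r(y)\quad\text{whenever }U\le y\text{ and }r(y)\ge1 .
\end{equation}
By \eqref{Pi} and $\bP(S>T)>0$, for all large $n$ we have $r(e^{2^n})\ge1$, and the event
\[
\Big\{S>T,\ 16\sup_{s\le T}U_s\le e^{2^{n-1}},\ \sup_s\Pi^n_s<\tfrac12\Big\}
\]
has positive probability. Fix such an $n$ and a time $t\le T$, and let $\tau=(t-h_n)^+$. Then
\[
B=\{S>\tau,\ 16U_\tau\le e^{2^{n-1}},\ \Pi^n_\tau<\tfrac12\}\in\cF_\tau
\]
has positive probability.

\smallskip
\emph{Step 1: a deterministic drift.} For $j\ge n$ let $B_j=(t-h_j,t-h_{j+1}]\cap(0,\infty)$. Let $\cK_i$ be the $i$-th row of $\cK$, and put $w_{ij}=\|\cK_i(t,\cdot)\|_{L^2(B_j)}$. We have $\sqrt{v(t,h_j)}\le\sum_i\sum_{l\ge j}w_{il}$. Exchanging the sums gives $\Sigma(t,n)\le4\sum_i\sum_{j\ge n}2^{j/2}w_{ij}$. Choose $i$ such that
\begin{equation}\label{row}
\sum_{j\ge n}2^{j/2}w_{ij}\ge\frac{\Sigma(t,n)}{4d'} .
\end{equation}
Fix $n'\ge n$. On each $B_j$ with $n\le j\le n'$ and $w_{ij}>0$, define
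\[
\phi_s=\tfrac12\,2^{j/2}\,\cK_i(t,s)^\top/w_{ij},
\]
and set $\phi=0$ elsewhere. Then
\begin{equation}\label{phi}
\int_{B_j}|\phi_s|^2ds\le\frac{2^j}4,\qquad\int_\tau^t\cK_i(t,s)\phi_s\,ds=\frac12\sum_{j=n}^{n'}2^{j/2}w_{ij}.
\end{equation}

\emph{Step 2: change of measure.} Let $\Gamma$ be the stochastic exponential of $\int\phi\,dW^\theta$, and define $d\bQ=\Gamma_t\,d\bP^\theta$. Lemma \ref{l:shift} applies with $\zeta=\theta+\phi$. Put $\Lambda_s=\int_0^s|\phi|^2du$, and let $N$ be given by \eqref{defN}.

The processes $N/\Gamma$ and $\Gamma e^{-\Lambda}$ are positive local $\bQ$-martingales equal to $1$ at $\tau$. The second is the stochastic exponential of $\int\phi\,d\widetilde W$. Each of them stays below $4$ with conditional probability at least $\frac34$. Hence, on a subset of $B$ of positive probability,
\[
N_s\le16e^{\Lambda_s}\quad\text{for }\tau\le s<S\wedge t,\qquad\osc(\widetilde\Xi,h_n)\le\eps .
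\]
We work on this subset.

\smallskip
\emph{Step 3: no explosion before $t$.} For $\tau\le s<S\wedge t$ we have
\[
\log U_s\le a_s:=\log(16U_\tau)+\Lambda_s+\int_\tau^s\rho_u^+\,du,\qquad a_\tau\le2^{n-1}.
\]
The length of $B_j$ is at most
\[
h_j-h_{j+1}=\gamma\int_{2^j}^{2^{j+1}}\frac{d\lambda}{r(e^\lambda)}\le\frac{\gamma\,2^j}{r(e^{2^j})}.
\]
Suppose that $a\le2^{j-1}$ at the beginning of $B_j$. As long as $a\le2^j$ on $B_j$, \eqref{rhoupper} and \eqref{phi} give
\[
a\le2^{j-1}+\tfrac14\,2^j+2C\gamma\,2^j=\tfrac{19}{20}\,2^j .
\]
Since $a$ is continuous, it stays below $2^j$ on $B_j\cap[0,S)$. By induction this holds for every $j\ge n$. As $Y$ tends to infinity at $S$, we conclude that $S\ge t$.

\smallskip
\emph{Step 4: conclusion.} Both $\Xi_\tau$ and $\Xi_t$ belong to $\overline D$. By Lemma \ref{l:shift} and \eqref{phi},
\[
\frac12\sum_{j=n}^{n'}2^{j/2}w_{ij}\le\diam D+\eps+L\sqrt{h_n\,v(t,h_n)} .
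\]
This inequality is deterministic. Let $n'\to\infty$ and use \eqref{row} to get
\[
\Sigma(t,n)\le8d'\Big(\diam D+\eps+L\sqrt{h_n}\,\sup_{s\le T}\|\Xi_s\|_{L^2}\Big),\qquad t\le T .
\]
Let $n\to\infty$, then $\eps\to0$. By \eqref{dyadic}, this proves (ii). \qed

\subsection{Fractional and integrated Brownian motion}

\begin{corollary}\label{c:fbm}
Suppose that $v(t,h)$ is bounded above and below by positive multiples of $(t\wedge h)^{2H}$, for some $H>0$. Let $f$ be of type $g$, and let $D\ni0$ be open and bounded. Then $S_D$ is solvable if and only if
\begin{equation}\label{KOH}
\int^\infty\Big(\frac{y\log y}{g(y)}\Big)^{H}\frac{dy}{y\sqrt{\log y}}<\infty .
\end{equation}
\end{corollary}

\begin{proof}
If $\sum_j2^{j/2}\Theta(e^{2^j})^H$ converges, then $I_\gamma(T)=0$ for all $\gamma$ and $T$, by \eqref{dyadic}. If it diverges, then $I_\gamma(T)=\infty$ for all $\gamma$ and $T$. Since $\bP(S_D>T)>0$ for small $T$, Theorem \ref{t:gauss} shows that $S_D$ is solvable exactly when the series converges.

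Put $b_j=2^j/r(e^{2^j})$. Then $b_{j+1}/2\le\Theta(e^{2^j})\le\sum_{i\ge j}b_i$. Moreover,
\[
\Big(\sum_{i\ge j}b_i\Big)^H\le K\sup_{i\ge j}2^{(i-j)/4}b_i^H\le K\sum_{i\ge j}2^{(i-j)/4}b_i^H .
\]
So the series converges if and only if $\sum_j2^{j/2}b_j^H$ does. Since $r$ is monotone, this is equivalent to \eqref{KOH}.
\end{proof}

The hypothesis holds for the kernel $(t-s)^{H-1/2}$, for any $H>0$. It also holds for fractional Brownian motion, represented by the Volterra kernel that generates its own filtration \cite[Section 5.1]{Nua}. In that case the upper bound is the variance of an increment. The lower bound is the prediction error given the infinite past, which is a constant times $h^{2H}$.

For $H=\frac12$, \eqref{KOH} is the Keller--Osserman condition $\int^\infty dy/\sqrt{y\,g(y)}<\infty$. For $g(y)=y\log^\beta(1+y)$ it reads
\[
\beta>1+\frac1{2H}.
\]
Thus rough noise requires more absorption than the classical condition $\beta>2$, and smooth noise requires less. For $\Xi_t=\int_0^tW_s\,ds$, the position of the Kolmogorov diffusion, the threshold is $\beta>4/3$.

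\section{Passage times of L\'evy processes}\label{s:levy}

Let $\Xi$ be a real $\bF$-L\'evy process started at $0$, without positive jumps, whose paths are not non-increasing. Let $\Phi$ be the right inverse of $\lambda\mapsto\log\bE e^{\lambda\Xi_1}$, and let $S_x=\inf\{t:\Xi_t\ge x\}$. The function $\Phi$ is increasing and concave. For $\lambda>0$, on $\{S_x<\infty\}$,
\begin{equation}\label{laplace}
\bE\big[e^{-\lambda(S_{x+\eps}-S_x)}\,\big|\,\cF_{S_x}\big]=e^{-\eps\Phi(\lambda)};
\end{equation}
see \cite[Chapter VII]{Ber}.

\begin{theorem}\label{t:levy}
Let $f$ be of type $g$ and independent of $z$, and let $x>0$. Then $S=S_x$ is solvable if and only if
\begin{equation}\label{KOL}
\int^\infty\frac{dy}{y\,\Phi(g(y)/y)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Since $\Phi$ is increasing and concave, \eqref{KOL} is equivalent to $\sum_n1/\Phi(Kr(b^n))<\infty$, for any $K>0$ and $b>1$.

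Assume \eqref{KOL}. Put $\lambda_n=\frac c2r(2^{n-1})$ and $\eps_n=\log4/\Phi(\lambda_n)$. For large $n$, the level $x_n=x-\sum_{j\ge n}\eps_j$ is positive, and (B1) gives $-f(t,y)\ge\lambda_ny$ for $y\ge2^{n-1}$. Then $e^{-\lambda_nt}(Y^k_t-2^{n-1})^+$ is a bounded submartingale up to $S$.

Suppose that $Y^k\le2^{n+1}$ on $[\![0,S_{x_{n+1}}]\!]$. By \eqref{laplace},
\[
Y^k\le2^{n-1}+2^{n+1}e^{-\eps_n\Phi(\lambda_n)}=2^n\quad\text{on }[\![0,S_{x_n}]\!].
\]
Since $Y^k$ is bounded, backward induction gives this bound for all $n\ge n_0$, with $n_0$ independent of $k$. By quasi-left continuity, $S_{x_n}\uparrow S$. Lemma \ref{l:min} shows that $S$ is solvable.

Conversely, let $Y$ be a solution, and put $U=1+Y$ and $U_S=\infty$. For large $n$ put $\lambda_n=2Cr(e^{n+1})$ and $\eps_n=1/\Phi(\lambda_n)$. By \eqref{rhoupper}, $e^{-\lambda_nt}(U_t\wedge e^{n+1})$ is a bounded supermartingale up to $S$. So, by \eqref{laplace}, if $U\ge e^{n+1}$ at time $S_{x'}$ whenever this time is finite, then $U\ge e^n$ at time $S_{(x'-\eps_n)^+}$.

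Suppose that $\sum\eps_n=\infty$. Given a large $n$, choose $n'$ with $\sum_{j=n}^{n'}\eps_j\ge x$. Start from $x'=x$ and apply the previous step for $j=n',n'-1,\dots,n$. This gives $U_0\ge e^n$ for every large $n$, which is impossible.
\end{proof}

For $\Xi_t=t$, \eqref{KOL} is the condition $\Theta<\infty$ of the deterministic theory. For Brownian motion it is again the Keller--Osserman condition. For a spectrally negative $\alpha$-stable process with $1<\alpha<2$ and $g(y)=y\log^\beta(1+y)$, it reads $\beta>\alpha$.

\section{Conclusion}

For absorption of power type, solvability is a property of the pair $(S,q)$. It holds exactly when $S$ is the time at which $\int N^{q-1}dt$ reaches $1$ for a positive local martingale $N$. The critical value of $q$ is determined by how small the gaps of an announcing sequence of $S$ have to be. For general absorption, the Keller--Osserman condition is the Brownian case of two families of sharp tests, one governed by the prediction error of a Gaussian process and the other by the Laplace exponent of passage times. The solvability hypothesis in the continuity theorems of \cite{SPS} can now be checked by these criteria.

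Two questions remain open here. The first is to find an exact criterion for drivers that depend on the jumps, for which Proposition \ref{p:jumps} gives only a sufficient condition. The second is to find the analogue of \eqref{KOH} for nonlinear degenerate diffusions at a characteristic boundary.

\end{document}
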